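\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\Norm{{\mathrm{Norm}}}
\def\Cay{{\mathrm{Cay}}}
\def\ord{{\mathrm{ord}}}

\title{The Exact Range of a Cyclotomic Recursion for Strongly Regular Cayley Graphs and Skew Hadamard Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Momihara gave sufficient conditions for a union of cyclotomic classes to start an infinite family of strongly regular Cayley graphs or skew Hadamard difference sets. We replace them by a necessary and sufficient condition, valid for every union of cyclotomic classes and every odd prime dividing their order. In particular, his semi-primitivity hypothesis is necessary, while his parity, coprimality and squarefreeness hypotheses are not. We also extend the one sporadic example of Schmidt and White that he left out to an infinite cyclotomic family, so that all eleven now have one. Finally, we bound from below the order of the classes in any strongly regular union. The bound shows that some subfield examples have no such family, however the classes are chosen.
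\end{abstract}

\section{Introduction}
We use the basic theory of strongly regular graphs (srgs) and difference sets as presented in \cite{BH,BJL}. Let $q=p^f$ with $p$ prime, let $\gamma$ be a primitive element of $\F_q$, and let $\psi$ be the canonical additive character. For $k\mid q-1$, the cyclotomic classes of order $k$ are the sets $C_i^{(k,q)}=\gamma^i\langle\gamma^k\rangle$, $i\in\Z/k\Z$. We say that $p$ is \emph{semi-primitive} modulo $h$ if $-1$ is a power of $p$ modulo $h$.

A nonempty proper subset $D$ of $\F_q^*$ has \emph{density} $\delta=|D|/(q-1)$. Its \emph{values} are the sums $\psi(aD)=\sum_{x\in D}\psi(ax)$, $a\in\F_q^*$. We call $D$ \emph{two-valued} if it has exactly two values. This happens precisely when $\Cay(\F_q,D)$ is an srg, possibly imprimitive, or $D$ is a skew Hadamard difference set (see Lemma~\ref{le:two}).

For $1<k\mid (q-1)/(p-1)$, three kinds of srgs $\Cay(\F_q,C_0^{(k,q)})$ are known: subfield examples, where $C_0^{(k,q)}\cup\{0\}$ is a field; those with $p$ semi-primitive modulo $k$; and the eleven graphs of Table~\ref{tab}. Schmidt and White \cite{SW} conjectured that there are no others.

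\begin{table}[h]
\caption{The sporadic examples of Schmidt and White}\label{tab}
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|}\hline
\text{No.}&1&2&3&4&5&6&7&8&9&10&11\\\hline
k&11&19&35&37&43&67&107&133&163&323&499\\
p&3&5&3&7&11&17&3&5&41&3&5\\
f&5&9&12&9&7&33&53&18&81&144&249\\\hline
\end{array}
\]
\end{table}

Using Gauss sums of index $2$ and $4$, the papers \cite{FX,FMX,GXY} placed eight of these graphs in infinite families; see also \cite{Wu} and the survey \cite{MWX}. In these families the density is fixed, and the connection set in $\F_{p^N}$ is a union of cyclotomic classes of order $O(N)$. We call an infinite family with these two properties a \emph{cyclotomic family}.

Momihara \cite{Mo} obtained such families from a recursion. Let $\ell$ be an odd prime dividing $k$, let $h$ be the largest divisor of $k$ prime to $\ell$, and let $\emptyset\ne I\subsetneq\Z/k\Z$. Define the cyclotomic classes of $\F_{q^{\ell^m}}$ by primitive elements $\gamma_m$ with $\gamma_0=\gamma$ and $\Norm(\gamma_{m+1})=\gamma_m$. Put
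\begin{equation}\label{eq:Dm}
D_m=\bigcup_{i\in I}\ \bigcup_{j=0}^{n-1}C_{in+jh}^{(kn,\,q^n)},\qquad n=\ell^m .
\end{equation}
For one prime $\ell$, his result on srgs reads as follows.

\begin{theorem}[{\cite[Theorem 3.3]{Mo}}]\label{th:Mo}
Let $k$ be odd, squarefree and prime to $p-1$, and let $f=\ord_k(p)$ and $I=\{0\}$. Suppose that the index of $\langle p\rangle$ modulo each divisor of $k$ is unchanged when its prime factors are raised to higher powers, and that $p$ is semi-primitive modulo $h$. If $D_0$ defines an srg, then so does every $D_m$.
\end{theorem}

This covers Nos.\ 2--11. It is deduced from a general theorem \cite[Theorem 3.2]{Mo}, which keeps the index hypothesis and imposes three sufficient conditions on $I$ and on relative Gauss sums. We go further in three ways.
\begin{enumerate}
\item Theorem~\ref{th:main}, our main result, decides when (\ref{eq:Dm}) gives infinitely many two-valued sets, with no hypothesis on $q$, $k$ or $I$. It shows that the semi-primitivity in Theorem~\ref{th:Mo} is necessary (Corollary~\ref{co:srg}).
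\item For No.\ 1 the recursion fails. Nevertheless this graph lies in a cyclotomic family, which we reach by first applying a linear map to its connection set (Theorem~\ref{th:eleven}).
\item Theorem~\ref{th:bound} restricts arbitrary unions of cyclotomic classes. It implies that there is no cyclotomic family of density $1/k$ if $p$ has odd order modulo two odd primes dividing $k$.
\end{enumerate}

\section{Evaluation of relative Gauss sums}
\subsection{Preliminaries}
Write $G(\chi)=\sum_{x\ne0}\chi(x)\psi(x)$, the field being the one on which $\chi$ is defined. Let $\chi$ be a nontrivial character of $\F_q^*$ of order $d$. We need the following facts from \cite[Chapters 1, 11 and 12]{BEW}.
\begin{itemize}
\item[(G1)] Every conjugate of $G(\chi)$ has absolute value $\sqrt q$. If $\gcd(a,d)=1$, then $G(\chi^a)$ is a conjugate of $G(\chi)$, and $G(\chi^p)=G(\chi)$. If $\chi$ is trivial on $\F_p^*$, then $G(\chi)\in\Z[\zeta_d]$.
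\item[(G2)] (Lifting formula.) On $\F_{q^t}$ we have $G(\chi\circ\Norm)=(-1)^{t-1}G(\chi)^t$.
\item[(G3)] (Product formula.) If $\varepsilon$ has odd order $\ell$ and $\chi^\ell\neq1$, then
$\prod_{i=0}^{\ell-1}G(\chi\varepsilon^i)=\overline\chi(\ell)^{\ell}\,q^{(\ell-1)/2}\,G(\chi^\ell)$.
\item[(G4)] If a character $\rho$ of $\F_{q^t}^*$ restricts to $\chi$, then $G(\rho)=G(\chi)\sum_{\Tr_{q^t/q}(x)=1}\rho(x)$.
\end{itemize}
The sum $G(\chi)$ is \emph{pure} if $G(\chi)/\sqrt q$ is a root of unity. By a \emph{$p$-adic valuation} we mean a valuation $v$ of $\overline\Q$ with $v(p)=1$. By Kronecker's theorem, $G(\chi)$ is pure if and only if $v(G(\chi)^2/q)\ge0$ for every such $v$.

\begin{theorem}[\cite{BMW,Ev}]\label{th:pure}
Let $h\mid q-1$. The sums $G(\chi)$ with $\chi\ne1$ and $\chi^h=1$ are all pure if and only if $p$ is semi-primitive modulo $h$.
\end{theorem}

For $I\subseteq\Z/k\Z$ and $\chi^k=1$, put $A_I(\chi)=\sum_{i\in I}\overline\chi(\gamma^i)$. The indicator function of $D=\bigcup_{i\in I}C_i^{(k,q)}$ is $\frac1k\sum_{\chi^k=1} A_I(\chi)\chi$. Therefore
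\begin{equation}\label{eq:exp}
\psi(aD)+\delta=\frac1k\sum_{\chi^k=1,\ \chi\ne1}G(\chi)A_I(\chi)\overline\chi(a)\qquad(a\in\F_q^*).
\end{equation}
The next lemma is standard.

\begin{lemma}\label{le:two}
Let $D$ be two-valued, with values $r,s$, and put $\Delta=r-s$. Let $I^*$ be the index set of the union of classes $D^*=\{a\in\F_q^*:\psi(aD)=r\}$.
\begin{itemize}
\item[(i)] $G(\chi)A_I(\chi)=\Delta\,\overline{A_{I^*}(\chi)}$ whenever $\chi\ne1$ and $\chi^k=1$.
\item[(ii)] Up to sign, $\Delta^2$ is a power of $p$, and $|\Delta|^2\ge4\delta(1-\delta)q$.
\item[(iii)] Either $r,s\in\Z$ and $\F_p^*D=D$, or $\delta=1/2$ and the values are $(-1\pm\sqrt{\tau q})/2$ with $\tau=\pm1$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), expand $\psi(aD)=s+\Delta\,1_{D^*}(a)$ in multiplicative characters and compare with (\ref{eq:exp}).

The automorphism $\zeta_p\mapsto\zeta_p^t$ takes $\psi(aD)$ to $\psi(taD)$, so $r+s$ and $\Delta^2$ are rational integers. For $x\neq 0$, Fourier inversion gives $q\,1_D(x)=|D|-s+\Delta\psi(-xD^*)$. Subtracting the equations for some $x\in D$ and some $x\notin D$ shows that $\Delta$ divides $q$. Summing the squared absolute values in (i) gives
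\begin{equation}\label{eq:pars}
q\,\delta(1-\delta)=|\Delta|^2\delta^*(1-\delta^*),
\end{equation}
where $\delta^*$ is the density of $D^*$. This proves (ii).

If $r,s\in\Z$, then $tD$ and $D$ have the same Fourier transform for $t\in\F_p^*$, so they are equal. Otherwise some automorphism interchanges $r$ and $s$, and $\delta^*=1/2$. The mean of $\psi(aD)$ over $a\neq0$ is $-\delta$, so $2\delta=-(r+s)\in\Z$. Hence $\delta=1/2$ and $r+s=-1$, and (\ref{eq:pars}) gives $\Delta^2=\pm q$.
\end{proof}

Real values correspond to srgs, whose restricted eigenvalues are $r$ and $s$. The case $\tau=-1$ corresponds to skew Hadamard difference sets.

\subsection{Relative Gauss sums}
Let $\ell$ be an odd prime dividing $q-1$, and let $\nu_\ell(x)$ be the exponent of $\ell$ in $x$. For $h$ prime to $p\ell$, put
\[
c(h)=\nu_\ell\bigl(p^{\ord_{h\ell}(p)}-1\bigr)\ge1 .
\]
If $h'\mid h$, then $c(h')\le c(h)$. We call $h\ell^i$ \emph{stable} if $i\ge c(h)$. The index hypothesis of \cite{Mo} implies $c(h)=1$.

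\begin{lemma}\label{le:arith}
Let $n=\ell^m$.
\begin{itemize}
\item[(i)] $(q^n-1)/(q-1)\equiv n\pmod{n(q-1)}$. Consequently $\nu_\ell(q^n-1)=\nu_\ell(q-1)+m$, and $\rho(\gamma)=\rho(\gamma_m)^n$ for each character $\rho$ of $\F_{q^n}^*$ with $\rho^{n(q-1)}=1$.
\item[(ii)] If $d$ is stable, then $d\ell\nmid p^{\ord_d(p)}-1$.
\end{itemize}
\end{lemma}
\begin{proof}
In $(q^\ell-1)/(q-1)=\sum_{j=1}^{\ell}\binom{\ell}{j}(q-1)^{j-1}$, each term after the first is divisible by $\ell(q-1)$. Multiplying the resulting expressions for $q,q^\ell,q^{\ell^2},\dots$ gives (i). For (ii), write $d=h\ell^i$ with $\ell\nmid h$, and put $q_0=p^{\ord_{h\ell}(p)}$. By (i), $p^{\ord_d(p)}=q_0^{\ell^{i-c(h)}}$, and this number is not $1$ modulo $\ell^{i+1}$.
\end{proof}

The following theorem removes the parity and coprimality assumptions from \cite[Theorem 2.10 and Corollary 2.11]{Mo}. Case (a) is essentially the generalized Davenport--Hasse relation of Langlands \cite{La} and of Kubert and Lichtenbaum \cite{KL}; see also \cite[Section 5]{KP}. We include a short proof. As in \cite{Mo}, we first show that the quotient is a root of unity and then identify it by a congruence.

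\begin{theorem}\label{th:rel}
Let $n=\ell^m$, and let $\rho$ be a character of $\F_{q^n}^*$ with $\rho^{n(q-1)}=1$ whose restriction $\chi$ to $\F_q^*$ is nontrivial. Suppose that
\begin{itemize}
\item[(a)] the order of $\chi$ is stable, or
\item[(b)] the order of $\rho$ is prime to $\ell$ and $G(\chi)$ is pure.
\end{itemize}
Then $G(\rho)=\overline\chi(n)\,q^{(n-1)/2}\,G(\chi)$.
\end{theorem}
\begin{proof}
Let $d$ be the order of $\chi$. By Lemma~\ref{le:arith}(i), the restriction of $\rho$ to $\F_{q^{\ell^j}}^*$ has order $d\ell^j$ in case (a) and order $d$ in case (b). The order $d\ell^j$ is stable if $d$ is, and the asserted formula preserves purity. By induction it is therefore enough to treat $n=\ell$. We first show that
\[
\vartheta(\rho)=\frac{G(\rho)}{q^{(\ell-1)/2}G(\chi)}
\]
is a root of unity.

In case (b), $\rho=\lambda\circ\Norm$ for a character $\lambda$ of order $d$ with $\lambda^\ell=\chi$. Then $G(\lambda)$ is pure by (G1), and so is $G(\rho)=G(\lambda)^\ell$.

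In case (a), write $q=q_0^t$ with $q_0=p^{\ord_d(p)}$. Suppose that $t=1$. By Lemma~\ref{le:arith}(ii), $\varepsilon=\rho^{q-1}$ has order $\ell$. Since $\rho\varepsilon^i=\rho^{q^i}$, all the sums $G(\rho\varepsilon^i)$ equal $G(\rho)$. Also $\rho^\ell=\chi\circ\Norm$ by Lemma~\ref{le:arith}(i). Applying (G3) over $\F_{q^\ell}$ and then (G2), we obtain
\[
G(\rho)^\ell=\overline\chi(\ell)^\ell\,q^{\ell(\ell-1)/2}\,G(\chi)^\ell,
\]
so $\vartheta(\rho)$ is a root of unity. For general $t$, the characters $\rho$ and $\chi$ are lifts of characters $\rho_0$ of $\F_{q_0^\ell}^*$ and $\chi_0$ of $\F_{q_0}^*$. Let $\omega$ and $\omega_0$ be the norms of $\gamma_1$ to these two fields. Lemma~\ref{le:arith}(i) gives
\[
\rho_0(\omega_0)=\rho_0(\omega)^\ell=\rho(\gamma_1)^\ell=\chi(\gamma)=\chi_0(\omega_0).
\]
Thus $\rho_0$ restricts to $\chi_0$, and by (G2), $\vartheta(\rho)=\vartheta(\rho_0)^t$ is again a root of unity.

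To identify $\vartheta(\rho)$, let $x\mapsto x^q$ act on the elements of $\F_{q^\ell}$ of trace $1$ over $\F_q$. The only fixed point is $1/\ell$. On any other orbit, $\rho$ sums to $\rho(x)\sum_{i=0}^{\ell-1}\rho^{q-1}(x)^i$, which is $0$ or $\ell\rho(x)$. By (G4) and $q\equiv1\pmod\ell$, the root of unity $\xi=\chi(\ell)\vartheta(\rho)$ satisfies $\xi\equiv1\pmod \ell$. Every conjugate of the algebraic integer $(\xi-1)/\ell$ has absolute value at most $2/\ell<1$. Hence $\xi=1$.
\end{proof}

\section{Cyclotomic families of strongly regular graphs and skew Hadamard difference sets}
\subsection{General construction}
We keep the notation $q,k,\ell,h$ of (\ref{eq:Dm}). Every residue modulo $kn$, where $n=\ell^m$, is uniquely of the form $in+jh$ with $i\in\Z/k\Z$ and $0\le j<n$. We first allow a different index set for each $j$. Freedom of this kind appears in the index $2$ construction of \cite{FXs}.

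\begin{proposition}\label{pr:lift}
Let $n=\ell^m$ and $I_0,\dots,I_{n-1}\subseteq\Z/k\Z$, all of size $\delta k$. Suppose that each $\chi\neq1$ with $\chi^k=1$ satisfies one of the following:
\begin{itemize}
\item[(i)] $A_{I_j}(\chi)=0$ for all $j$;
\item[(ii)] the order of $\chi$ is stable;
\item[(iii)] $\chi^h=1$, $G(\chi)$ is pure, and $A_{I_j}(\chi)$ is independent of $j$.
\end{itemize}
Put
\[
E_j=\bigcup_{i\in I_j}C_i^{(k,q)},\qquad E=\bigcup_{j=0}^{n-1}\bigcup_{i\in I_j}C_{in+jh}^{(kn,q^n)} .
\]
Then for $x\in\F_q^*$, $0\le j<n$ and $y\in xC_{-jh}^{(kn,q^n)}$ we have
\begin{equation}\label{eq:lift}
\psi(yE)+\delta=q^{(n-1)/2}\bigl(\psi(nxE_j)+\delta\bigr).
\end{equation}
Every $y\in\F_{q^n}^*$ is of this form.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:arith}(i), $\gamma\in C_n^{(kn,q^n)}$, which gives the last assertion. Put $\theta=\gamma_m^h$. Writing $\chi$ for the restriction of $\rho$ to $\F_q^*$, we get from (\ref{eq:exp}) that
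\[
\psi(yE)+\delta=\frac1{kn}\sum_{\rho^{kn}=1,\ \rho\ne1}G(\rho)B(\rho)\overline\rho(y),\qquad
B(\rho)=\sum_{u=0}^{n-1}\overline\rho(\theta)^{u}A_{I_u}(\chi).
\]
We claim that if $\rho\ne1$ and $B(\rho)\ne0$, then $\chi\ne1$ and Theorem~\ref{th:rel} applies to $\rho$. This is clear if $\chi$ satisfies (ii), and (i) cannot occur. In the remaining cases $\chi$ is trivial or satisfies (iii). Then $A_{I_u}(\chi)$ is independent of $u$ and $\rho(\theta)^n=\chi(\gamma)^h=1$. So $B(\rho)\neq0$ forces $\rho(\theta)=1$, that is, $\rho^h=1$. Now $\chi(\gamma)=\rho(\gamma_m)^n\ne1$, and we are in case (b). This proves the claim.

Since $\overline\rho(y)=\overline\chi(x)\rho(\theta)^j$, it follows that
\[
\psi(yE)+\delta=\frac{q^{(n-1)/2}}{kn}\sum_{\chi^k=1,\ \chi\ne1}G(\chi)\overline\chi(nx)\sum_{u=0}^{n-1}A_{I_u}(\chi)\sum_{\rho}\rho(\theta)^{j-u},
\]
where $\rho$ runs through the $n$ extensions of $\chi$ with $\rho^{kn}=1$. These form a coset of the group of characters of order dividing $n$. As $\gcd(h,n)=1$, the innermost sum is $n$ for $u=j$ and $0$ otherwise. Comparison with (\ref{eq:exp}) for $E_j$ gives (\ref{eq:lift}).
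\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $q$ be a prime power, $k\mid q-1$, $\ell$ an odd prime dividing $k$, and $\emptyset\ne I\subsetneq\Z/k\Z$. Define $h$ and $D_m$ as in (\ref{eq:Dm}), and put $m_0=c(h)-1$ and $\delta=|I|/k$. Consider the condition
\begin{itemize}
\item[\rm(P)] for each $\chi\ne1$ with $\chi^h=1$, either $A_I(\chi)=0$ or $G(\chi)$ is pure.
\end{itemize}
The following are equivalent:
\begin{itemize}
\item[(1)] $D_m$ is two-valued for every $m\ge m_0$;
\item[(2)] $D_m$ is two-valued for infinitely many $m$;
\item[(3)] $D_{m_0}$ is two-valued and {\rm(P)} holds.
\end{itemize}
Moreover, if {\rm(P)} holds and $m\ge m_0$, then the values of $D_m$ are exactly the numbers
\begin{equation}\label{eq:val}
q^{(\ell^m-\ell^{m_0})/2}(r+\delta)-\delta,\qquad r\text{ a value of }D_{m_0}.
\end{equation}
\end{theorem}
\begin{proof}
Let $J_m$ be the index set of $D_m$, and let $n=\ell^m$. For a character $\rho$ of $\F_{q^n}^*$ with $\rho^{kn}=1$,
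\begin{equation}\label{eq:A}
A_{J_m}(\rho)=\sum_{i\in I}\overline\rho(\gamma_m)^{in}\cdot\sum_{j=0}^{n-1}\overline\rho(\gamma_m^h)^{j}.
\end{equation}
The characters with $\rho^h=1$ are the lifts $\chi\circ\Norm$ of the characters of $\F_q^*$ with $\chi^h=1$. For these,
\begin{equation}\label{eq:B}
A_{J_m}(\rho)=nA_I(\chi^n),\qquad G(\rho)=G(\chi)^n,
\end{equation}
and $A_I(\chi^n)$ is a conjugate of $A_I(\chi)$.

Assume (P), and take $m=m_0$ in these formulas. Let $\rho\ne1$, and let $\ell^i$ be the $\ell$-part of its order, so that $\rho(\gamma_{m_0}^h)$ has order $\ell^i$. If $i=0$, then by (\ref{eq:B}) and (P) either $A_{J_{m_0}}(\rho)=0$ or $G(\rho)$ is pure. If $1\le i\le m_0$, the second factor in (\ref{eq:A}) vanishes. If $i>m_0$, the order of $\rho$ is stable. Hence Proposition~\ref{pr:lift} applies over $\F_{q^{\ell^{m_0}}}$, with all index sets equal to $J_{m_0}$. For any $m\geq m_0$, the set $E$ that it produces in the extension of degree $\ell^{m-m_0}$ is $D_m$. This proves (\ref{eq:val}), and with it (3)$\Rightarrow$(1).

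The implication (1)$\Rightarrow$(2) is trivial. Assume (2), and let $\chi\ne1$ satisfy $\chi^h=1$ and $A_I(\chi)\ne0$. Suppose that $D_m$ is two-valued, and let $\Delta$ be the difference of its values. By (\ref{eq:B}) and Lemma~\ref{le:two}(i), $nA_I(\chi^n)G(\chi)^n/\Delta$ is an algebraic integer. As $p\nmid n$, Lemma~\ref{le:two}(ii) yields
\begin{equation}\label{eq:ineq}
n\,v\bigl(G(\chi)^2/q\bigr)+2v\bigl(A_I(\chi^n)\bigr)\ \ge\ \log_p\bigl(4\delta(1-\delta)\bigr)
\end{equation}
for every $p$-adic valuation $v$. The numbers $A_I(\chi^n)$ are nonzero and lie in a finite set. Letting $n\to\infty$ gives $v(G(\chi)^2/q)\ge0$, so $G(\chi)$ is pure. Thus (P) holds, and (\ref{eq:val}) shows that $D_{m_0}$ is two-valued.
\end{proof}

Under the index hypothesis of \cite{Mo} we have $m_0=0$. The single condition (P) then takes the place of the three conditions of \cite[Theorem 3.2]{Mo}, at all levels at once.

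\subsection{Strongly regular graphs}
\begin{corollary}\label{co:srg}
Let $k\mid(q-1)/(p-1)$ and $I=\{0\}$, and let $\Cay(\F_q,C_0^{(k,q)})$ be an srg with restricted eigenvalues $r,s$. Let $n=\ell^m$ and $M=q^{(n-1)/2}$.
\begin{itemize}
\item[(i)] Suppose that $p$ is semi-primitive modulo $h$ and $c(h)=1$. Let $T\subseteq h\Z/kn\Z$ be any complete system of residues modulo $n$. Then $\bigcup_{t\in T}C_t^{(kn,q^n)}$ defines an srg of valency $(q^n-1)/k$ with restricted eigenvalues $M(r+\frac1k)-\frac1k$ and $M(s+\frac1k)-\frac1k$. In particular $D_m$ does.
\item[(ii)] If $p$ is not semi-primitive modulo $h$, then $D_m$ does not define an srg for any $m$ with $\ell^m\ge\log_pk$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Write $T=\{i_jn+jh:0\le j<n\}$, so that $h\mid i_j$. By Theorem~\ref{th:pure}, Proposition~\ref{pr:lift} applies with $I_j=\{i_j\}$. Each $E_j$ is a single class and has the values $r,s$.

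(ii) Suppose that $D_m$ is two-valued, and let $\chi\ne1$ with $\chi^h=1$. Here $A_I=1$ and $4\delta(1-\delta)>1/k$, so (\ref{eq:ineq}) gives $v(G(\chi)^2/q)>-1$. This valuation is an integer, because $G(\chi)\in\Z[\zeta_h]$ and $p\nmid h$. Hence every such $G(\chi)$ is pure, contrary to Theorem~\ref{th:pure}.
\end{proof}

\begin{remark}
If several primes $\ell$ satisfy the hypotheses of (i), then Theorem~\ref{th:main} can be applied to them in succession. Indeed, a step at another prime $\ell'$ multiplies $h$ by a power of $\ell'$, which is an odd prime already dividing $h$. This preserves both semi-primitivity and $c(h)$. We thus recover the version of \cite[Theorem 3.3]{Mo} for several primes.
\end{remark}

\begin{example}
(i) Let $q_0$ be a prime power and let $d\geq 3$ be odd, with $\ell=(q_0^d-1)/(q_0-1)$ prime. The subfield example $\F_{q_0}\subset\F_{q_0^{2d}}$ has $h=q_0^d+1$ and $\ell^2\nmid q_0^{2d}-1$, so it lies in a cyclotomic family. Whenever $q_0$ is odd, $k$ is even and Theorem~\ref{th:Mo} does not apply. Some small cases outside that theorem are
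\[
(p,f,k,\ell)=(2,6,63,7),\quad(3,6,364,13),\quad(5,6,3906,31).
\]

(ii) In \cite{Mo}, the examples $(p,k)=(5,\,19\cdot7)$, $(2,\,31\cdot11)$ and $(2,\,127\cdot43)$ are extended along the first prime factor only. By Corollary~\ref{co:srg}(ii), the recursion along the second factor fails for every $m\ge1$.
\end{example}

We turn to No.\ 1, the Berlekamp--van Lint--Seidel graph \cite{BLS}. It has parameters $(243,22,1,2)$ and restricted eigenvalues $4$ and $-5$. Here $h=1$, and $m_0=1$ because $3^5-1=2\cdot11^2$.

For $I=\{0\}$ the recursion does fail. A character $\rho$ of order $121$ of $\F_{3^{55}}^*$ is lifted from $\F_{3^5}^*$, so $v(G(\rho))\le22$ for some $3$-adic valuation $v$, while $v(A_{J_1}(\rho))=0$. If $D_1$ were two-valued, Lemma~\ref{le:two} would give $\frac{40}{121}3^{55}\le|\Delta|^2\le3^{44}$. By (\ref{eq:val}), no $D_m$ with $m\ge1$ is two-valued. Our remedy is to realize the same graph by a connection set on which the characters of order $11$ vanish.

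\begin{theorem}\label{th:eleven}
Let $L(x)=x+x^3-x^9$, and write $L\bigl(C_0^{(11,243)}\bigr)=\bigcup_{i\in I}C_i^{(121,243)}$. For every $n=11^m$, the set
\[
E=\bigcup_{i\in I}\bigcup_{j=0}^{n-1}C_{in+j}^{(121n,\,3^{5n})}
\]
defines an srg on $\F_{3^{5n}}$ of valency $(3^{5n}-1)/11$, with restricted eigenvalues
\[
\frac{45M-1}{11}\quad\text{and}\quad\frac{-54M-1}{11},\qquad M=3^{5(n-1)/2}.
\]
For $m=0$ this is the graph No.\ 1. Hence all eleven graphs of Table~\ref{tab} lie in cyclotomic families.
\end{theorem}
\begin{proof}
Put $C=C_0^{(11,243)}$. The polynomials $1+X-X^2$ and $X^5-1$ are coprime over $\F_3$, so $L$ is an additive automorphism of $\F_{243}$. Thus $L(C)$ defines a graph isomorphic to No.\ 1. As $C_0^{(121,243)}=\{\pm1\}$, the set $L(C)$ is a union of eleven classes of order $121$. We claim that $I$ is a complete system of residues modulo $11$.

Over $\F_3$ we have
\[
X^{11}-1=(X-1)\,g(X)\,(X^5-X^3+X^2-X-1),\qquad g(X)=X^5+X^4-X^3+X^2-1 .
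\]
Let $z\in\F_{243}$ be a root of $g$, so that $C=\{\pm z^i\}$. The relations $z^3g(z^3)=0$ and $z^4g(z^3)=0$ give
\[
L(z)=z^4+z^7=z^4(1+z)^3,\qquad L(z^{-1})=z^4(1-z).
\]
We have $1-z\notin C$, since otherwise the adjacent vertices $0$ and $1$ of $\Cay(\F_{243},C)$ would have the two common neighbours $-1$ and $z$. So there is a homomorphism $\iota:\F_{243}^*\to\Z/11\Z$ with kernel $C$ and $\iota(1-z)=1$. From $1-z^2=-z^2(1-z)^9$ we get $\iota(1+z)=8$. Therefore
\[
\iota(L(1))=0,\qquad \iota(L(z^{-1}))=1,\qquad \iota(L(z))=2 .
\]
Since $L$ commutes with cubing, $\iota(L(C))$ is closed under multiplication by $3$. The powers of $3$ are the nonzero squares modulo $11$, and $2$ is a nonsquare. Hence $\iota(L(C))=\Z/11\Z$, which proves the claim.

It follows that $A_I(\chi)=0$ when $\chi$ has order $11$. The order $121$ is stable, as $c(1)=2$. So Proposition~\ref{pr:lift} applies with $k=121$, $h=1$, $\delta=1/11$ and all $I_j=I$, and (\ref{eq:lift}) gives the stated values. Nos.\ 2--11 are covered by \cite{Mo}.
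\end{proof}

\subsection{Skew Hadamard difference sets}
\begin{corollary}\label{co:skew}
Let $k=2\ell^e$ divide $q-1$, where $e\geq1$ and $\ell^2\nmid p^{\ell-1}-1$. For any $I$ and any $m$, the set $D_m$ is a skew Hadamard difference set if and only if $D_0$ is one. The same holds for partial difference sets of Paley type.
\end{corollary}
\begin{proof}
Here $h=2$ and $m_0=0$, and (P) holds because quadratic Gauss sums are pure. For $\delta=1/2$, formula (\ref{eq:val}) takes $(-1\pm\sqrt{\tau q})/2$ to $(-1\pm\sqrt{\tau q^{\ell^m}})/2$.
\end{proof}

In \cite[Theorem 3.5]{Mo} the ``if'' part is proved under the further assumptions $e=1$, $f=\ord_k(p)$, $\ell\nmid p-1$ and $\sum_{i\in I}\zeta_\ell^i=0$.

\subsection{Arbitrary unions of cyclotomic classes}
After Theorem~\ref{th:eleven}, one might hope that a better choice of classes rescues every example for which the recursion fails. The following theorem rules this out.

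\begin{theorem}\label{th:bound}
Let $E$ be a two-valued union of cyclotomic classes of order $K$ in $\F_{p^N}$, with density $a/k$ in lowest terms. Let $\ell$ be an odd prime dividing $k$ such that $f_\ell=\ord_\ell(p)$ is odd. Then
\begin{equation}\label{eq:one}
N/\ell^{\nu_\ell(N)}\le4f_\ell\log_pK .
\end{equation}
If $\ell_1,\dots,\ell_j$ are distinct primes of this kind, then
\begin{equation}\label{eq:many}
\log_pK\ge\frac{N^{1-1/j}}{4(f_{\ell_1}\cdots f_{\ell_j})^{1/j}} .
\end{equation}
\end{theorem}
\begin{proof}
Let $T\subseteq\Z/K\Z$ be the index set of $E$, and let $T^*$ and $\Delta$ be as in Lemma~\ref{le:two}. The density is not $1/2$, so $\Delta\in\Z$ and $\F_p^*E=E$. Put $b=\nu_\ell(K)$. As $|T|=aK/k$ is not divisible by $\ell^b$, the set $T$ is not equidistributed modulo $\ell^b$. Hence there is a character $\chi\ne1$ of order dividing $\ell^b$ with $\alpha=A_T(\chi)\ne0$. Since $\F_p^*E=E$, this character is trivial on $\F_p^*$.

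Put $N_1=f_\ell\,\ell^{\nu_\ell(N)}$ and $t=N/N_1$. Then $N_1$ is odd and $t$ is an integer prime to $\ell$. The order of $p$ modulo $\ell^b$ divides $N$ and equals $f_\ell$ times a power of $\ell$, so it divides $N_1$. Thus $\chi$ is the lift of a character $\chi_1$ of $\F_{p^{N_1}}^*$. On $\F_p^*$ we have $\chi_1^t=\chi=1$, so $\chi_1$ is trivial there as well. Therefore $g=G(\chi_1)$ lies in $\Z[\zeta_{\ell^b}]$, where $p$ is unramified. From $g\overline g=p^{N_1}$ we see that $v(g)-v(\overline g)$ is an odd integer for every $p$-adic valuation $v$.

Let $\beta=A_{T^*}(\chi)$. By Lemma~\ref{le:two}(i) and (G2), $g^t\alpha=\pm\Delta\overline\beta$. So $\beta\neq0$ and $g^t\alpha\beta$ is real, that is,
\[
g^t\alpha\beta=\overline g^{\,t}\,\overline{\alpha\beta}.
\]
Consequently $v(\alpha\beta)$ and $v(\overline{\alpha\beta})$ differ by at least $t$. Both are nonnegative, so their sum is at least $t$. This holds for every $v$, and hence $|\alpha\beta|^2/p^t$ is a nonzero algebraic integer. All its conjugates have absolute value at most $K^4/p^t$. Thus $p^t\le K^4$, which is (\ref{eq:one}). Multiplying (\ref{eq:one}) over $\ell_1,\dots,\ell_j$ and using $\prod_i\ell_i^{\nu_{\ell_i}(N)}\le N$ gives (\ref{eq:many}).
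\end{proof}

One such prime $\ell$ forces the degrees $N$ in a cyclotomic family to be powers of $\ell$, up to a factor $O(\log N)$. Two such primes force $\log K$ to grow at least like $\sqrt N$.

\begin{corollary}\label{co:odd}
Let $\Cay(\F_{p^f},C_0^{(k,p^f)})$ be a subfield example or a graph of Table~\ref{tab}, with $f$ odd. Suppose that $k$ is not of the form $\ell^e$ with $\ell$ prime and $e\ge2$. Then there is a cyclotomic family of srgs of density $1/k$ in characteristic $p$ if and only if $k$ is prime.
\end{corollary}
\begin{proof}
As $f$ is odd, $k$ is odd and $p$ has odd order modulo every prime factor of $k$. If there are two such factors, then (\ref{eq:many}) excludes $K=O(N)$. Now let $k$ be prime. The graphs of Table~\ref{tab} are covered by Theorem~\ref{th:eleven}. For a subfield $\F_{q_0}$ we have $p^f-1=k(q_0-1)$ with $k>q_0$. So $c(1)=1$ for $\ell=k$, and Corollary~\ref{co:srg}(i) applies.
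\end{proof}

For instance, the subfield example $\F_7\subset\F_{7^3}$ has $k=57$. Every strongly regular union of classes of order $K$ and density $1/57$ in $\F_{7^N}$ has $K\ge7^{\sqrt{N/48}}$.

\section{Final remarks}
Theorem~\ref{th:main} settles when the recursion (\ref{eq:Dm}) yields an infinite family. We have not fully settled the wider question of which densities $1/k$ occur in some cyclotomic family. Among the subfield examples of odd degree, Corollary~\ref{co:odd} leaves only those in which $k$ is a higher power of a prime, such as $\F_3\subset\F_{3^5}$ with $k=11^2$. In even degree there is a further gap, because $p$ can be semi-primitive modulo each prime factor of $h$ without being so modulo $h$. For $\F_2\subset\F_{2^8}$, where $k=3\cdot5\cdot17$, Corollary~\ref{co:srg}(ii) shows that the recursion gives no infinite family along any of the three primes. Theorem~\ref{th:bound} does not exclude other unions of classes in this case.

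\end{document}
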